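\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\tr}{\mathrm{tr}}

\title{Learning Low-Rank Polynomials from Linearly Many Samples:\\ Nearly Tight Dependence on Rank and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A degree-$d$ polynomial on $\R^n$ has rank $r$ if it depends only on an $r$-dimensional projection of its input. Chen and Meka showed how to learn such a polynomial to accuracy $\epsilon$ from $C_0\cdot n(\log n)^{O(d)}\log^2(1/\epsilon)$ Gaussian samples. They assume that the polynomial is non-degenerate, and their constant $C_0$ is not explicit.

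We show that $2^{O(rd^2)}n$ samples suffice for every polynomial of rank $r$ and every $\epsilon$. For fixed $r,d$ the algorithm runs in time nearly linear in the size of its input, times $\log(1/\epsilon)$. It tolerates Gaussian label noise of relative size $1/\mathrm{poly}(r,d)$.

We also show that the exponent is essentially optimal. With this amount of noise, low-degree tests need $2^{rd^2/\mathrm{polylog}(rd)}n$ samples, provided $r$ and $d$ both exceed $\mathrm{polylog}(rd)$. Without any noise they need $2^{(r+d^2)/\mathrm{polylog}(rd)}n$ samples.
\end{abstract}

\section{Introduction}

Suppose we see pairs $(x,P(x))$, where $x\sim\N(0,I_n)$ and $P$ is an unknown polynomial of degree $d$. In general about $n^d$ pairs are needed to learn $P$. Far fewer should be enough when $P$ has few relevant directions.

\begin{definition}
A polynomial $P:\R^n\to\R$ has \emph{rank at most $r$} if $P(x)=p(\langle u_1,x\rangle,\dots,\langle u_r,x\rangle)$ for some orthonormal $u_1,\dots,u_r$. We call $p$ the \emph{link polynomial} and $U=\mathrm{span}(u_1,\dots,u_r)$ the \emph{hidden subspace}. We call $P$ \emph{$\alpha$-non-degenerate} if $G=\E[\nabla P\,\nabla P^\top]$ satisfies $G\succeq\alpha\|G\|\,\Pi_U$.
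\end{definition}

This model contains real phase retrieval, and it is a basic example of a multi-index model. The main theorem of Chen and Meka \cite{CM20} learns any $\alpha$-non-degenerate $P$ to accuracy $\epsilon$ from
\[
N=C_0(r,d,\alpha)\,(\log(n/\delta))^{O(d)}\,n\log^2(1/\epsilon)
\]
samples, in time $r^{O(d)}Nn^2$. The constant $C_0$ comes from a compactness argument. They suggest that their method might give $2^{O((rd)^2)}/\alpha^{O(1)}$, and they expect $2^{O(d^2)}$ when $r=1$. Damian, Lee and Bruna \cite{DLB25} later recovered the subspace from $O(n)$ samples, with a constant that depends on the link and on the accuracy. The sample complexity is thus linear in $n$, but the factor in front of $n$ has remained unknown.

\begin{question}
Can every polynomial of rank $r$ and degree $d$ be learned efficiently, to every accuracy, from $C(r,d)\cdot n$ samples? If so, how large must $C(r,d)$ be?
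\end{question}

A natural guess is $C(r,d)=(rd)^{O(d)}$, which exceeds the number of coefficients of the link. We answer the first part positively, and we show that the guess fails for low-degree tests.

\subsection{Main Results}

Write $\|P\|=\E[P(x)^2]^{1/2}$, and let $\sd(P)$ be the standard deviation of $P(x)$. A sample \emph{at noise level} $\sigma\ge0$ is a pair $(x,y)$ with
\[
y=P(x)+\sigma\cdot\sd(P)\cdot\xi,\qquad (x,\xi)\sim\N(0,I_{n+1}).
\]
The setting of \cite{CM20} is $\sigma=0$.

\begin{theorem}\label{thm:main}
There are a universal constant $C$ and an algorithm with the following guarantee. Let $P$ be any non-constant polynomial of degree at most $d$ and rank at most $r$, and let $\epsilon,\delta\in(0,1)$. The algorithm receives $r,d,\epsilon,\delta$ and
\[
N\ge 2^{Crd^2}\,(n+\log(1/\delta))
\]
samples at an unknown noise level $\sigma\ge0$. Up to $2^{-Crd^2}N$ of the labels may be changed adversarially. With probability at least $1-\delta$, it outputs an $r$-dimensional subspace $W$ and a polynomial $\widehat P$ of degree at most $d$ in $\Pi_Wx$ such that:
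\begin{enumerate}
\item $\|\widehat P-P\|\le(\epsilon+Cd^2\sqrt r\,\sigma)\cdot\sd(P)$.
\item If $\sigma=0$ and $P$ is $\alpha$-non-degenerate, the Procrustes distance satisfies $d_P(W,U)\le\epsilon\sqrt{2rd/\alpha}$.
\end{enumerate}
The run-time is $2^{O(rd^2)}\,Nn\cdot T\log(2nT/\delta)$, where $T=1+\log(1/\epsilon)$.
\end{theorem}

The sample size depends on neither $\epsilon$ nor $\alpha$. Even for recovering $U$, the parameter $\alpha$ affects only the run-time, through $\log(1/\alpha)$. For fixed $r,d$ the run-time is $\widetilde O(n^2\log(1/\epsilon))$. We count arithmetic operations on reals, and we charge $\mathrm{poly}(r)$ for diagonalizing a matrix of size $O(r)$.

Our lower bound concerns the following testing problem. In the \emph{planted} distribution, we draw $N$ samples at noise level $\sigma$ with a known link $p$ and a uniformly random frame $u_1,\dots,u_r$. In the \emph{null} distribution, covariates and labels have the same marginals but are independent. A learner with error at most $\sd(P)/2$ distinguishes the two, by checking its output on fresh samples.

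\begin{definition}
A \emph{test of degree $D$} is a polynomial $f$ of total degree at most $D$ in $x_1,\dots,x_N$, whose coefficients are square-integrable functions of the labels. The link $p$ is \emph{$L$-hard at noise level $\sigma$} if the following holds for all large $n$, whenever $N\le e^Ln$ and $D=o(n)$. Every test of degree $D$ satisfies
\[
|\E_{\rm planted}f-\E_{\rm null}f|\le\tfrac13\,\sd_{\rm null}(f).
\]
\end{definition}

\begin{theorem}\label{thm:lower}
There is a universal constant $C$ such that the following holds. Let $\sigma\in(0,1]$ and $\kappa=\log(10rd/\sigma)$, and suppose that $\min(r,d)\ge\kappa^C$. Among the non-constant links of degree at most $d$ in at most $r$ variables:
\begin{enumerate}
\item some link is $(rd^2/\kappa^C)$-hard at noise level $\sigma$;
\item some link is $((r+d^2)/\kappa^C)$-hard at noise level $0$.
\end{enumerate}
\end{theorem}

For example, take $\sigma=(rd)^{-10}$. Theorem~\ref{thm:main} learns to small error from $2^{O(rd^2)}n$ samples, and Theorem~\ref{thm:lower} matches the exponent up to a factor $\mathrm{polylog}(rd)$. In the noiseless setting, Part 2 rules out every bound $2^{O(r^ad^b)}n$ with $a<1$ or $b<2$.

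\begin{remark}
Theorem~\ref{thm:lower} has two limitations. First, for $\sigma=0$ it shows that the powers of $r$ and $d$ are separately optimal, but it leaves the exponent between $\widetilde\Omega(r+d^2)$ and $O(rd^2)$. Second, it is a statement about low-degree tests. These are standard evidence of computational hardness \cite{Hop18,KWB19}, but they do not cover all algorithms. In particular they miss the lattice methods that solve some noiseless single-index problems \cite{SZB21}.
\end{remark}

\subsection{Related Work}

\paragraph{Filtered PCA}
Our warm start follows \cite{CM20}: we find one direction at a time, from the covariance of the samples whose labels are extreme. Chen, Klivans and Meka \cite{CKM21} applied such a filter to a residual in order to learn ReLU networks. Conditioning on small cubes in the current subspace appears in \cite{DIKZ25,DIKR25}. The framework of \cite{DIKR25} covers low-rank polynomials, but its general bound has a factor $(1/\epsilon)^{O(r)}$. Our additions are a quantitative bound on the signal and a counting argument that stops errors from compounding.

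\paragraph{Generative Exponents}
The exponent of $n$ for single-index and multi-index models was determined in \cite{DPLB24,DLB25}. For a known link, \cite{TDD24} gives a formula for the threshold $N/n$ of message passing. Neural networks reach $\widetilde O(n)$ samples for single-index polynomials \cite{LOSW24} and for generic multi-index models \cite{ZWFL25}. These works fix the link and do not bound the constant over all links of a given rank and degree. Our Lemma~\ref{lem:lowdeg} is a variant of the low-degree computation in \cite{DPLB24,DLB25}.

\paragraph{Iterative Thresholding and Moment Matching}
Our boosting step is modelled on singular value projection \cite{JMD10}, with a truncation analogous to the higher-order SVD \cite{DDV00}. Hardness by moment matching follows \cite{DKS17}, and periodic links are a known source of hard instances \cite{SZB21}. The difficulty here is to realize these ideas with a polynomial of small degree.

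\section{Outline of Algorithm and Analysis}

\subsection{Getting a Warm Start and Boosting It}

By Bernstein's inequality, the oscillation of a degree-$d$ polynomial on a ball doubles when the radius is multiplied by $O(d)$. So some label values never occur at the typical radius $O(\sqrt r)$, but do occur at radius $O(d\sqrt r)$. These values have probability $2^{-O(rd^2)}$, and conditioning on them inflates the variance in a relevant direction. We repeat this until the directions found explain most of the variance. Weak directions may be missed, so non-degeneracy is not needed.

One sample makes this procedure succeed simultaneously for all polynomials of rank $2r$. We can therefore apply it to the residual $P-\widehat P$ on the same sample, add the result to $\widehat P$, and truncate back to rank $r$. Each round halves the error.

\subsection{Constructing Hard Instances}

We need a link $p$ such that $\E[zz^\top-I\mid y]$ is tiny. A symmetry reduces this matrix to the norms of a few blocks of variables. A function of the \emph{directions} of the blocks would reveal nothing about their norms, but it is not a polynomial. With degree $d$ we can approximate such a function out to radius about $d\sqrt r$, although only to quasi-polynomial accuracy. We then add small corrections, chosen by a fixed point argument, that cancel the first $\mathrm{poly}(rd/\sigma)$ moments of the leak exactly. The label noise removes what is left.

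Without label noise, the smoothing has to come from the covariates. A Beta-distributed factor gives the exponent $r$. A Gaussian coordinate placed inside a Chebyshev polynomial gives the exponent $d^2$.

\paragraph{Roadmap}
Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:warm} and~\ref{sec:boost} prove Theorem~\ref{thm:main}. Section~\ref{sec:lowdeg} reduces hardness to a bound on second moments. Sections~\ref{sec:radial} and~\ref{sec:wrap} give the two constructions, and Section~\ref{sec:finish} deduces Theorem~\ref{thm:lower}.

\section{Notations and Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix, and $B(R)$ for the centered ball of radius $R$. The orthonormal Hermite polynomials are $h_I$. For a subspace $V$, let $Q_V=\E[Q(x)\mid\Pi_Vx]$. The letters $c,C$ denote positive universal constants that may change from line to line.

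\subsection{Polynomials}

\begin{fact}\label{fact:gauss}
Let $Q$ have degree at most $d$ in $m$ standard Gaussian variables.
\begin{enumerate}
\item $\|Q-Q_V\|^2\le\E|\Pi_{V^\perp}\nabla Q|^2$ and $\E|\nabla Q|^2\le d\|Q\|^2$.
\item $\E Q^4\le9^d\|Q\|^4$ and $\Pr[|Q|\ge\|Q\|/2]\ge9^{-d}/2$.
\item $|Q(x)|\le2^{d+m}e^{|x|^2/6}\|Q\|$ for all $x$.
\end{enumerate}
\end{fact}

Part 1 follows from the Hermite expansion. Part 2 is hypercontractivity together with the Paley--Zygmund inequality. Part 3 follows from Cauchy--Schwarz and Mehler's formula $\sum_I2^{-|I|}h_I(x)^2=(4/3)^{m/2}e^{|x|^2/3}$.

\begin{fact}[Markov, Bernstein, Chebyshev]\label{fact:markov}
Let $f$ be a real polynomial of degree at most $d$ with $|f|\le1$ on $[-1,1]$. Then $|f'(t)|\le\min(d^2,d/\sqrt{1-t^2})$ for $|t|\le1$, and $|f(t)|\le(2|t|)^d$ for $|t|\ge1$.
\end{fact}

\subsection{Concentration}

Call the points $(x_i,\xi_i)_{i\le N}$ \emph{$\beta$-representative} if they have the following two properties.
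\begin{itemize}
\item[(R1)] Let $S\subset\R^{n+1}$ be an intersection of at most $20r$ sets $\{f>0\}$ or $\{f\ge0\}$, where each $f$ has degree at most $2d$ and rank at most $9r$. Then the fraction of points in $S$ is within $\beta$ of the Gaussian measure of $S$.
\item[(R2)] For every set $A$ of at most $4\beta N$ indices, $\|\sum_{i\in A}x_ix_i^\top\|\le\sqrt\beta N$.
\end{itemize}

\begin{lemma}\label{lem:rep}
If $\beta\le c$ and $N\ge2^{C(r+d)}\beta^{-2}(n+\log(1/\delta))$, then a Gaussian sample is $\beta$-representative with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
A family defined by a fixed Boolean formula in $s$ polynomial inequalities, of degree $\Delta$ in $k$ real parameters, has VC dimension $O(k\log(2\Delta s))$ \cite{GJ95}. We parametrize each $f$ by $9r$ vectors and the coefficients of its link. This gives $s=O(r)$, $\Delta=O(d)$ and $k=2^{O(r+d)}n$. So (R1) follows from the VC uniform convergence theorem.

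For fixed $A$, the matrix with rows $(x_i)_{i\in A}$ has norm at most $\sqrt{|A|}+\sqrt n+t$ with probability at least $1-e^{-t^2/2}$. A union bound shows that all the norms in (R2) are $O(\beta N\log(1/\beta)+n+\log(1/\delta))$. This is at most $\sqrt\beta N$.
\end{proof}

\subsection{A Fixed Point Lemma}

\begin{lemma}\label{lem:brouwer}
Let $\mathcal L$ be a linear map between finite-dimensional real normed spaces, with a linear right inverse $\mathcal L^+$ of norm at most $\Lambda$. Suppose that $\Phi$ is continuous and satisfies $\|\Phi(G)-\mathcal LG\|\le\Lambda^{-4}$ on the ball $\|G\|\le\Lambda^{-3}$. Then $\Phi$ has a zero in this ball.
\end{lemma}

\begin{proof}
The map $G\mapsto\mathcal L^+(\mathcal LG-\Phi(G))$ sends the ball to itself, so it has a fixed point by Brouwer's theorem. Applying $\mathcal L$ to the fixed point equation gives $\Phi(G)=0$.
\end{proof}

\section{Warm Start via Localized PCA}\label{sec:warm}

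In this section $Q$ is any polynomial with degree at most $d$, rank at most $2r$ and $\|Q\|\le1$. Its hidden subspace is $U$, and the labels are $y=Q(x)+\nu\xi$ with $0\le\nu\le\nu_0$. The parameters are
\[
K=rd^2,\qquad \eta=\frac1{8\sqrt d},\qquad R_0=C_1d\sqrt r,\qquad \gamma=(2d)^{-C_2d},
\]
\[
\lambda=2^{-C_3K},\qquad \beta=\lambda^8,\qquad \nu_0=\frac{\eta}{100\sqrt{\log(1/\lambda)}} .
\]
The large constants $C_1,C_2,C_3$ are chosen in this order. Note that $\nu_0=\Theta(d^{-3/2}r^{-1/2})$.

Let $V$ be a subspace of dimension at most $6r$ with a given orthonormal basis, and put $\Pi=\Pi_{V^\perp}$. Define $\widehat Q_V$ by estimating each Hermite coefficient $\E[y\,h_I(\Pi_Vx)]$, $|I|\le d$, by an empirical mean whose terms are clipped to $[-\beta^{-1/2},\beta^{-1/2}]$.

Tile $V$ by half-open cubes of side $\gamma$. A \emph{filter} is a function
\[
\phi(x,y)=\mathbf 1[\Pi_Vx\in\mathcal A]\cdot\mathrm{ramp}\Big(\tfrac{20}\eta\big(s\,(y-\widehat Q_V(x))-t\big)\Big),\qquad \mathrm{ramp}(u)=\min(1,\max(0,u)).
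\]
Here $\mathcal A$ is a cube meeting $B(R_0)$, $s=\pm1$, and $t$ is a multiple of $\eta/20$ with $|t|\le1/\lambda$. In dimension at most $8r$, a cube of side $\gamma$ that meets $B(R_0)$ has Gaussian measure at least
\[
p_0=(\gamma/\sqrt{2\pi})^{8r}e^{-2R_0^2}=2^{-O(K)}.
\]
Hence there are $2^{O(K)}$ filters. Put $M_\phi=\Pi\,\E[\phi(x,y)(xx^\top-I)]\,\Pi$, and let $\widehat M_\phi$ be its empirical version.

\begin{center}\fbox{\parbox{0.93\textwidth}{
\textsc{LocalizedPCA}. Start with $V=\{0\}$ and repeat:
\begin{enumerate}
\item Compute $\widehat Q_V$. For each filter $\phi$, use the power method to find a unit vector $w_\phi$ with $|\widehat M_\phi w_\phi|\ge\|\widehat M_\phi\|/2$.
\item If $\dim V<6r$ and some filter has $|\widehat M_\phi w_\phi|\ge2\lambda$, add $\widehat M_\phi w_\phi/|\widehat M_\phi w_\phi|$ to the basis of $V$, for one such filter. Otherwise output $\widehat Q_V$ and stop.
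\end{enumerate}}}\end{center}

\begin{theorem}\label{thm:warm}
Suppose that the sample is $\beta$-representative, that at most $\beta N$ labels are changed, and that every call to the power method succeeds. Then the output of \textsc{LocalizedPCA} is within $2\eta$ of $Q$.
\end{theorem}

Apart from the power method, this statement is deterministic. In particular $Q$ may depend on the sample. The proof uses three lemmas.

\begin{lemma}[Estimation]\label{lem:est}
Under the hypotheses of Theorem~\ref{thm:warm}, all $V$ and $\phi$ satisfy $\|\widehat Q_V-Q_V\|\le\lambda$ and $\|\widehat M_\phi-M_\phi\|\le\lambda^3$.
\end{lemma}

\begin{lemma}[Signal]\label{lem:signal}
Suppose that $\|\widehat Q_V-Q_V\|\le\lambda$.
\begin{enumerate}
\item For every filter $\phi$ and unit vector $w$, we have $M_\phi w=\Pi u$ for some $u\in U$ with $|u|\le160d$.
\item If $\|Q-Q_V\|\ge\eta$, then $\|M_\phi\|\ge5\lambda$ for some filter $\phi$.
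\end{enumerate}
\end{lemma}

\begin{lemma}[Counting]\label{lem:count}
Let $v_1,\dots,v_\ell$ be orthonormal, and let $\Pi_j$ project onto $\{v_1,\dots,v_j\}^\perp$. Let $0<\zeta\le1/12$. Suppose that for each $j$ there is $u_j\in U$ with $|u_j|\le1/\zeta$ and $|v_j-\Pi_{j-1}u_j|\le\zeta$. Then $\ell<6r$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
By Lemma~\ref{lem:est} and Part 1 of Lemma~\ref{lem:signal}, the vectors added to $V$ satisfy the hypothesis of Lemma~\ref{lem:count} with $\zeta=\lambda^2$. So the algorithm stops with $\dim V<6r$. At that point every filter has $\|\widehat M_\phi\|<4\lambda$, and hence $\|M_\phi\|<5\lambda$. Part 2 of Lemma~\ref{lem:signal} gives $\|Q-Q_V\|<\eta$. Therefore $\|Q-\widehat Q_V\|\le\eta+\lambda\le2\eta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:est}}

Let $\tau=\beta^{-1/2}$. The polynomial $f=(Q+\nu\xi)h_I$ has degree at most $2d$, rank at most $9r$, and $\E f^2\le2\cdot9^d$. Clipping changes its mean by at most $2\cdot9^d/\tau$. The clipped value equals $-\tau+\int_{-\tau}^\tau\mathbf 1[f>t]\,dt$, so by (R1) the sampling error is at most $2\tau\beta$. Changed labels contribute at most another $2\tau\beta$. There are at most $2^{6r+d}$ coefficients, so $\|\widehat Q_V-Q_V\|\le2^{O(r+d)}\lambda^4\le\lambda$.

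Now fix a unit vector $w\perp V$. We have
\[
\phi\cdot\min(\langle w,x\rangle^2,\tau)=\int_0^1\!\!\int_0^\tau\mathbf 1[\phi>a,\ \langle w,x\rangle^2>b]\,db\,da ,
\]
and (R1) applies to each set in the integral. The sampling error is thus at most $\tau\beta$ for this function, and likewise at most $\beta$ for $\phi$ itself. The event $\langle w,x\rangle^2>\tau$ contributes at most $3/\tau$ to the expectation of $\langle w,x\rangle^2$. It has probability at most $3\beta$, so it contains at most $4\beta N$ sample points. By (R2), these points and the changed labels contribute $O(\sqrt\beta)$. Altogether $|w^\top(\widehat M_\phi-M_\phi)w|=O(\lambda^4)\le\lambda^3$. \qed

\subsection{Proof of Lemma~\ref{lem:signal}}

(Part 1) In directions orthogonal to $V$, the filter depends on $x$ only through $y$. Gaussian integration by parts therefore gives $M_\phi w=\Pi u$, where
\[
u=\E\big[\partial_y\phi\cdot\langle\Pi w,x\rangle\,\nabla Q\big]\in U .
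\]
By Cauchy--Schwarz and Fact~\ref{fact:gauss}, $|u|\le20\sqrt d/\eta=160d$.

(Part 2) Let $a$ and $z$ be the coordinates of $x$ in $V$ and in $\Pi U$. Put $k=\dim\Pi U$, so that $1\le k\le2r$. Then $Q$ is a function of $(a,z)$, which has at most $8r$ coordinates. Define
\[
D(a,z)=Q(a,z)-Q(a,0),\qquad \Delta=Q-Q_V=D-\E_zD .
\]
Then $\|D\|\ge\|\Delta\|\ge\eta$. Let $\rho=\sqrt{8r}$. Choose $\rho_1=C\sqrt{r+d}\ge\rho$ so that $\Pr[|(a,z)|>\rho_1]<9^{-d}/2$. Let $H$ be the maximum of $|D|$ on $B(\rho_1)$, attained at $(a_0,z_0)$. Fact~\ref{fact:gauss} gives $\eta/2\le H\le2^{O(K)}$.

\emph{An extreme value.} Let $\omega=\max_{|z|\le\rho}|D(a_0,z)|$, attained at $z_*$. We claim that some $z_1$ with $|z_1|\le\max(\rho_1,3d\rho)$ satisfies
\begin{equation}\label{eq:extreme}
|D(a_0,z_1)|\ge\omega+H/2 .
\end{equation}
If $\omega\le H/2$, take $z_1=z_0$. Otherwise consider $f(t)=D(a_0,tz_*)$, which has $f(0)=0$ and $|f(1)|=\omega$. Bernstein's inequality on $[-3d,3d]$ gives
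\[
\omega\le\frac d{\sqrt{9d^2-1}}\max_{|t|\le3d}|f(t)| .
\]
So this maximum is at least $2\omega\ge\omega+H/2$, which proves the claim.

\emph{Stability.} By Fact~\ref{fact:markov}, $|D(x)|\le H\max(1,2|x|/\rho_1)^d$ everywhere. Since $\E(|z|/\rho)^d\le(Cd)^{d/2}$, it follows that $|\Delta|\le H(Cd)^d$ on $B(2R_0)$. Markov's inequality along segments then gives $|\nabla\Delta|\le H(Cd)^dd^2/R_0$ on $B(R_0)$. For large $C_2$, the function $\Delta$ thus varies by at most $H/20$ over any distance $\gamma\rho$ inside $B(R_0)$.

Let $\mathcal A$ be the cube containing $a_0$, and let $\mathcal Z$ be a cube of side $\gamma$ containing $z_1$. Let $s$ be the sign of $D(a_0,z_1)$, and put $t_0=s\Delta(a_0,0)+\omega$. We have $\Delta(a_0,z)-\Delta(a_0,0)=D(a_0,z)$. So \eqref{eq:extreme} shows that for $a\in\mathcal A$,
\[
s\Delta(a,z)\le t_0+\tfrac{H}{20}\quad\text{if }|z|\le\rho,\qquad\quad s\Delta(a,z)\ge t_0+\tfrac{9H}{20}\quad\text{if }z\in\mathcal Z .
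\]
By Part 3 of Fact~\ref{fact:gauss}, $|\widehat Q_V-Q_V|\le2^{O(K)}\lambda\le H/20$ on $\mathcal A$. Also $|\nu\xi|\le\eta/40\le H/20$, except on an event that has probability at most $\lambda$ and is independent of $x$. Off that event, the values of $s(y-\widehat Q_V)$ in the two cases are separated by a gap of length $H/5\ge\eta/10$. This gap contains $[t,t+\eta/20]$ for some admissible $t$. The corresponding filter vanishes in the first case and equals $1$ in the second.

\emph{The trace.} When $|z|>\rho$ we have $|z|^2-k\ge3k$. The trace of $M_\phi$ on $\Pi U$ is therefore
\[
\E[\phi\cdot(|z|^2-k)]\ge3k\cdot\tfrac12\Pr[\mathcal A\times\mathcal Z]-k\lambda\ge k\big(\tfrac32p_0-\lambda\big).
\]
As $p_0$ does not depend on $C_3$, this is at least $5k\lambda$ for large $C_3$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

Consider the positive definite operators $A_j=\zeta^4I+\Pi_U\Pi_j\Pi_U$ on $U$. They satisfy $A_j\preceq A_{j-1}$. Since $\Pi_ju_j=\Pi_j(\Pi_{j-1}u_j-v_j)$, we have
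\[
u_j^\top A_ju_j\le2\zeta^2,\qquad u_j^\top A_{j-1}u_j\ge(1-\zeta)^2\ge\tfrac12 .
\]
So all eigenvalues of $A_{j-1}^{-1}A_j$ are at most $1$, and one of them is at most $4\zeta^2$. Hence
\[
(\zeta^4/2)^{2r}\le\frac{\det A_\ell}{\det A_0}\le(4\zeta^2)^\ell .
\]
If $\ell\ge6r$, this gives $1\le128\zeta^2$, a contradiction. \qed

\section{Boosting via Residuals}\label{sec:boost}

For a polynomial $F$, let $W$ be spanned by the top $r$ eigenvectors of $\E[\nabla F\,\nabla F^\top]$. Define the truncation $\mathcal T(F)=F_W$.

\begin{lemma}\label{lem:trunc}
If $F$ and $P$ have degree at most $d$ and $P$ has rank at most $r$, then $\|\mathcal T(F)-P\|\le2\sqrt d\,\|F-P\|$.
\end{lemma}

\begin{proof}
Let $U$ be the hidden subspace of $P$. By Fact~\ref{fact:gauss} and the choice of $W$,
\[
\|F-F_W\|^2\le\E|\Pi_{W^\perp}\nabla F|^2\le\E|\Pi_{U^\perp}\nabla F|^2=\E|\Pi_{U^\perp}\nabla(F-P)|^2\le d\|F-P\|^2 .
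\]
The triangle inequality completes the proof.
\end{proof}

\begin{center}\fbox{\parbox{0.93\textwidth}{
\textsc{ResidualBoost}. Let the constant $P_0$ be the median label. Let $S_0$ be twice the $\lceil9^{-d}N/4\rceil$-th largest value of $|y_i-P_0|$, and put $S_t=2^{-t}S_0$. For $0\le t<T_0=\lceil\log_2(1/\epsilon)\rceil+2d+4$:
\begin{enumerate}
\item Run \textsc{LocalizedPCA} on the pairs $(x_i,(y_i-P_t(x_i))/S_t)$, and call the output $\widehat Q$. If $\|\widehat Q\|>2$, replace it by $0$.
\item Set $P_{t+1}=\mathcal T(P_t+S_t\widehat Q)$.
\end{enumerate}
Output $\widehat P=P_{T_0}$ and the subspace $W$ of the last truncation.}}\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rep} we may assume that the sample is $\beta$-representative. Each call to the power method is run for $O(K+\log(2nT/\delta))$ iterations from a random start. Then all calls succeed with probability at least $1-\delta/2$.

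\emph{Initialization.} Let $\nu=\sigma\,\sd(P)$, $Y=P(x)+\nu\xi$ and $v=\sd(Y)$. By Chebyshev's inequality and (R1), $|P_0-\E Y|\le2v$. Hence $v_1=\|Y-P_0\|$ is at most $\sqrt5\,v$. We have
\[
\Pr[|Y-P_0|\ge v_1/2]\ge9^{-d}/2,\qquad \Pr[|Y-P_0|>3^{d+1}v_1]\le9^{-d}/9 .
\]
The observed frequencies are within $2\beta$ of these probabilities. Thus $\|P-P_0\|\le v_1\le S_0\le2\cdot3^{d+1}v_1$. In particular $S_{T_0}\le\epsilon v\le\epsilon\,\sd(P)+\nu$.

\emph{Contraction.} Suppose that $\|P-P_t\|\le S_t$ and $\nu\le\nu_0S_t$. Theorem~\ref{thm:warm} applies to $Q=(P-P_t)/S_t$ and gives $\|\widehat Q-Q\|\le2\eta$. So $\widehat Q$ is kept, and Lemma~\ref{lem:trunc} gives $\|P-P_{t+1}\|\le4\sqrt d\,\eta S_t=S_{t+1}$. If $\nu\le\nu_0S_t$ holds in every round, Part 1 follows.

Otherwise let $t$ be the first round with $\nu>\nu_0S_t$. In every round $j$, Lemma~\ref{lem:trunc} with $P_j$ in place of $P$ gives $\|P_{j+1}-P_j\|\le4\sqrt d\,S_j$. Therefore
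\[
\|\widehat P-P\|\le S_t+8\sqrt d\,S_t\le9\sqrt d\,\nu/\nu_0=O(d^2\sqrt r\,\nu),
\]
and Part 1 follows again.

\emph{The subspace.} Let $\sigma=0$ and $G=\E[\nabla P\,\nabla P^\top]$. Then $\|G\|\ge\tr(G)/r\ge\sd(P)^2/r$. Non-degeneracy gives
\[
\frac\alpha r\,\sd(P)^2\,\tr(\Pi_{W^\perp}\Pi_U)\le\tr(\Pi_{W^\perp}G)=\E|\Pi_{W^\perp}\nabla(P-\widehat P)|^2\le d\epsilon^2\sd(P)^2 .
\]
In terms of the principal angles, $d_P(W,U)^2=\sum_i4\sin^2(\theta_i/2)\le2\sum_i\sin^2\theta_i=2\,\tr(\Pi_{W^\perp}\Pi_U)$. This proves Part 2.

\emph{Run-time.} We never form $\widehat M_\phi$. Given the values of $\phi$, multiplying a vector by it costs $O(Nn)$. Every polynomial that occurs is a function of at most $7r$ linear forms. So all other work in a round costs $2^{O(K)}Nn$.
\end{proof}

\section{Hardness via Hidden Second Moments}\label{sec:lowdeg}

For a link $p$, let $z$ be standard Gaussian and $y=p(z)+\sigma\,\sd(p)\,\xi$. Define the \emph{signal}
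\[
\sig(p,\sigma)=\max_{|I|=2}\ \sup_{|\phi|\le1}\big|\E[h_I(z)\phi(y)]\big| .
\]

\begin{lemma}\label{lem:lowdeg}
Let $p$ be an even polynomial in at most $r$ variables. If $\sig(p,\sigma)\le e^{-3L}$ and $e^L\ge600r^4$, then $p$ is $L$-hard at noise level $\sigma$.
\end{lemma}

\begin{proof}
Put $f_I(y)=\E[h_I(z)\mid y]$ and $a_j=\sum_{|I|=j}\E f_I^2\le r^j$. Since $p$ is even, $a_j=0$ for odd $j$. H\"older's inequality $\E f^2\le(\E|f|)^{2/3}(\E f^4)^{1/3}$ gives $a_2\le3r^2e^{-2L}$.

For a frame $U$, let $\ell_{U,j}(x,y)=\sum_{|I|=j}f_I(y)h_I(U^\top x)$. Let $\mathcal L_j$ be the component of total Hermite degree $j$ in the formal expansion of $\E_U\prod_{i\le N}\sum_k\ell_{U,k}(x_i,y_i)$. Every test $f$ of degree $D$ satisfies $\E_{\rm planted}f=\sum_{j\le D}\langle f,\mathcal L_j\rangle$, with inner products taken under the null. Since $\mathcal L_0=1$, it suffices to show that $\sum_{1\le j\le D/2}\|\mathcal L_{2j}\|^2\le1/9$.

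Let $U'$ be an independent frame and $\omega=\|U^\top U'\|_F^2$. Then $|\langle\ell_{U,2j},\ell_{U',2j}\rangle|\le a_{2j}\omega^j$. Each entry of $U^\top U'$ is distributed as a coordinate of a random unit vector, so $\E\omega^j\le(2r^2j/n)^j$. Bounding a coefficient of a power series by its value, we get for $0<u\le1/(2r^2)$ that
\[
\|\mathcal L_{2j}\|^2\le\E\omega^j\cdot u^{-j}\Big(\sum_{k\ge0}a_{2k}u^k\Big)^N\le\Big(\frac{2r^2j}{nu}\Big)^j\exp\big(Na_2u+2Nr^4u^2\big).
\]
Take $u=200r^2j/n$, which is $o(1)$. Then $Na_2u\le600r^4e^{-L}j\le j$ and $2Nr^4u^2=o(j)$. For large $n$ we obtain $\|\mathcal L_{2j}\|^2\le(e^2/100)^j$, and these terms sum to less than $1/9$.
\end{proof}

\section{Hard Instances via Radial Moment Matching}\label{sec:radial}

\begin{theorem}\label{thm:radial}
Let $\sigma\in(0,1]$ and $\kappa=\log(10rd/\sigma)$, and suppose that $\min(r,d)\ge C\kappa^5$. There is a non-constant even polynomial $p$, of degree at most $d$ in at most $r$ variables, with
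\[
\sig(p,\sigma)\le\exp(-c\,rd^2/\kappa^{12})\qquad\text{and}\qquad\sig(p,0)\le\exp(-c\,r/\kappa^2).
\]
\end{theorem}

The parameters in this section are
\[
m=\lceil(rd/\sigma)^3\rceil,\quad J=\lceil\log_2(4m^2)\rceil,\quad k=\lceil C_1\kappa\rceil,\quad \Lambda=e^{C_2\kappa^3},\quad \zeta=\Lambda^{-10},
\]
\[
b=\lfloor c_3r/\kappa^2\rfloor,\quad R=c_3d/\kappa^5,\quad \Gamma=(1+km^2)^{bJ},\quad b_0=\lceil3\log(\Gamma/\zeta)\rceil .
\]
We choose $C_1$ large, then $C_2$ large, then $c_3$ small, and finally the constant $C$ in the theorem. This ensures that $R\ge2$, that $e^{-b/3}\le\zeta$, and that $b\le b_0=O(b\kappa^2)$. Let $\cP_m$ be the space of real polynomials of degree at most $m$, with the supremum norm on $[-1,1]$.

\subsection{The Building Blocks}

\paragraph{Coordinates}
Put $b_1=\dots=b_J=b$. We arrange the Gaussian variables in blocks $u_j\in\mathbb C^{2b_j+1}$, $0\le j\le J$. This uses $O(b\kappa^2)\le r$ real variables. Define
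\[
s_j=\frac{|u_j|^2}{4b_j+2},\qquad v_j=\sum_lu_{j,l}^2,\qquad B_j=\frac{|v_j|^2}{|u_j|^4},\qquad e^{i\theta_j}=\frac{v_j^2}{|v_j|^2}.
\]
The Gram matrix of $\mathrm{Re}\,u_j$ and $\mathrm{Im}\,u_j$ is a $2\times2$ Wishart matrix. Its entries are linear in $S=|u_j|^2$ and $v_j$, and its density is proportional to $(S^2-|v_j|^2)^{b_j-1}e^{-S/2}$. It follows that $s_j,B_j,\theta_j$ are independent, that $\theta_j$ is uniform, and that $B_j\sim\mathrm{Beta}(1,b_j)$. In particular, for $\mathrm{Re}\,a\ge0$,
\begin{equation}\label{eq:beta}
\E B_j^a=\prod_{l=1}^{b_j}(1+a/l)^{-1}.
\end{equation}
The chi-squared tail bounds give $\Pr[s_j<1/2]\le e^{-b_j/3}$ and $\Pr[s_j>R^2]\le e^{-b_jR^2/2}$.

\paragraph{A radial cutoff}
The following polynomial will clear the denominators of $B_j$ and $e^{i\theta_j}$.

\begin{lemma}\label{lem:cutoff}
There is a polynomial $g$ of degree $O(R\kappa^4)$, divisible by $s^{2k}$, with $0\le g\le1$ on $[0,R^2]$ and $g\ge1-\zeta$ on $[1/2,R^2]$.
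\end{lemma}

\begin{proof}
Let $\ell$ be the affine map with $\ell(1/2)=1$ and $\ell(R^2)=-1$, so that $\ell(0)\ge1+R^{-2}$. Put $t(s)=T_D(\ell(s))/T_D(\ell(0))$, where $T_D$ is the Chebyshev polynomial. Then $t(0)=1$, $|t|\le1$ on $[0,R^2]$, and $|t|\le2(1+1/R)^{-D}$ on $[1/2,R^2]$. Take $g=(1-t^2)^{2k}$ with $D=O(R\log(k/\zeta))$.
\end{proof}

\paragraph{An angular function with many plateaus}
Let $\mathcal F$ be the space of real trigonometric polynomials in $\theta_1,\dots,\theta_J$ of degree at most $k$ in each variable, with the supremum norm.

\begin{lemma}\label{lem:digits}
There is $F\in\mathcal F$ with $|F|\le1-2^{-J}$ such that the map
\[
\mathcal F\to\cP_{m-1}^*,\qquad G\mapsto\big(\chi\mapsto\E[G\,\chi(F)]\big)
\]
has a linear right inverse of norm at most $\Lambda$.
\end{lemma}

\begin{proof}
Let $f(\theta)=2\Pr[\mathrm{Bin}(k,\frac{1+\cos\theta}2)>k/2]-1$. Then $|f|\le1$, and $f$ is within $2e^{-k/8}$ of $\pm1$ on the arc $\pm\cos\theta\ge1/2$. Set $F=\sum_{j=1}^J2^{-j}f(\theta_j)$.

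Let $\|\chi\|=1$. Changing its sign if necessary, we may assume that $\chi(x_*)=1$ for some $x_*\in[-1,1]$. Choose signs $a_j$ with $|x_*-\sum_ja_j2^{-j}|\le2^{-J}$, and put
\[
G=\prod_{j=1}^J\Big(\frac{1+a_j\cos\theta_j}2\Big)^k .
\]
Each factor has mean $\binom{2k}k4^{-k}\ge1/(2k+1)$, and is at most $(3/4)^k$ off the arc $a_j\cos\theta_j\ge1/2$. So under the density $G/\E G$, all $\theta_j$ lie on their arcs with probability at least $0.9$. In that case $|F-x_*|\le1/(2m^2)$, and Markov's inequality gives $\chi(F)\ge1/2$. Hence $\E[G\chi(F)]\ge\frac13(2k+1)^{-J}$, while $|G|\le1$.

By the separation theorem, the image of the unit ball of $\mathcal F$ contains the ball of radius $\frac13(2k+1)^{-J}$. Lifting an Auerbach basis of the $m$-dimensional space $\cP_{m-1}^*$ gives a linear right inverse of norm at most $3m(2k+1)^J\le\Lambda$.
\end{proof}

\paragraph{An averaging operator}
Let $Y=\prod_{j=1}^JB_j^k$, and define $(A\pi)(x)=\E\,\pi(Yx)$ for $\pi\in\cP_m$. The inverse of $A$ is exponentially large. The point of the next lemma is that conjugating the derivative $\partial$ by $A$ is nevertheless cheap.

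\begin{lemma}\label{lem:conj}
On $\cP_m$ we have $\|A\|\le1$, $\|A^{-1}\|\le\Gamma$ and $\|A(1+x)\partial A^{-1}\|\le\Lambda$.
\end{lemma}

\begin{proof}
The first bound holds because $0\le Y\le1$. By \eqref{eq:beta}, $Ax^a=\mu_ax^a$ with $\mu_a=\binom{ka+b}b^{-J}$. Thus $A^{-1}=\prod_{l=1}^b(1+kx\partial/l)^J$. Since $\|\partial\|\le m^2$, the second bound follows.

For the third bound, note that
\[
\frac{\mu_{a-1}}{\mu_a}=\prod_{l=1}^k\Big(1+\frac b{k(a-1)+l}\Big)^J .
\]
The operator $(K_l\psi)(x)=\int_0^1\psi(t^kx)\,t^{l-1}dt$ has norm at most $1$, and it multiplies $x^{a-1}$ by $1/(k(a-1)+l)$. Therefore $A\partial A^{-1}=\prod_{l=1}^k(1+bK_l)^J\,\partial$, which has norm at most $m^2(1+b)^{kJ}$. The operator $x\partial$ commutes with $A$ and has norm at most $m^2$. The sum of these two bounds is $e^{O(\kappa^3)}\le\Lambda$.
\end{proof}

\subsection{Cancelling the First $m$ Moments}

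Let $\cE$ be the event that $s_j\le R^2$ for all $j$, and write $\E'$ and $\Pr'$ for conditioning on $\cE$. The variables $s_j,B_j,\theta_j$ remain independent. Let $W_j$ be the increasing affine function of $s_j$ with $\E'W_j=0$ and $\E'W_j^2=1$. On $\cE$ we have $|W_j|\le CR^2\sqrt{b_0}\le m$.

Given $G_0,\dots,G_J\in\mathcal F$ of norm at most $\Lambda^{-3}$, define
\[
S=\sum_{j=0}^JW_jG_j,\qquad X=(F+S)\prod_{j=1}^Jg(s_j),\qquad Z=g(s_0)(1+YX)-1,\qquad p=B_0\,(1+Z).
\]
For $|a|\le k$, the function $s_j^{2k}B_j^ke^{ia\theta_j}$ is a constant multiple of $v_j^{k+a}\bar v_j^{k-a}$. Similarly $s_0^2B_0$ is a multiple of $|v_0|^2$. So $p$ is a polynomial in the Gaussian variables, of degree at most $2(J+1)\deg g+2=O(R\kappa^5)\le d$. On $\cE$ we have $|S|\le(J+1)m\Lambda^{-3}\le2^{-J}$. Hence $X,Z\in[-1,1]$ and $p\in[0,2]$ there.

\begin{lemma}\label{lem:moments}
The $G_j$ can be chosen so that $\E'[W_j\,\pi(Z)]=0$ for all $0\le j\le J$ and $\pi\in\cP_m$.
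\end{lemma}

\begin{proof}
For $\chi\in\cP_{m-1}$, put $\psi(x)=\int_0^x\chi$ and $\pi=A^{-1}\psi$. Define $\Phi_j(G)\in\cP_{m-1}^*$ by $\Phi_j(G)(\chi)=\E'[W_j\pi(Z)]$. These $\pi$ and the constants span $\cP_m$, so it suffices to find a zero of $\Phi=(\Phi_0,\dots,\Phi_J)$. We use the maximum norm over $j$. Fix $\chi$ with $\|\chi\|\le1$, so that $\|\psi\|\le1$.

Write $\pi_u(x)=\pi(u(1+x)-1)$. Averaging over $Y$ gives
\[
\Phi_j(G)(\chi)=\E'\big[W_j\cdot(A\pi_{g(s_0)})(X)\big].
\]
For every $u\in[0,1]$, Lemma~\ref{lem:conj} gives $\|A\pi_u\|\le\|\pi\|\le\Gamma$. For $u=e^{-\tau}$ we have $\pi_u=\exp(-\tau(1+x)\partial)\pi$, as one checks on powers of $1+x$. If $1-\zeta\le u\le1$, the same lemma therefore gives
\[
\|A\pi_u-\psi\|\le e^{\tau\Lambda}-1=O(\zeta\Lambda).
\]
We use the second bound when $s_0\ge1/2$ and the first otherwise. Since $\Pr'[s_0<1/2]\le2\zeta/\Gamma$, we get $\E'\|A\pi_{g(s_0)}-\psi\|=O(\zeta\Lambda)$. Also $\E'|X-(F+S)|\le3J\zeta$, and $\psi$ is $1$-Lipschitz. Thus
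\[
\Phi_j(G)(\chi)=\E'[W_j\,\psi(F+S)]+O(m\zeta\Lambda).
\]
Now expand $\psi$ around $F$, using $|\psi''|\le m^2$. The $W_j$ are centered, orthonormal and independent of $\theta$, so
\[
\Phi_j(G)(\chi)=\E[G_j\,\chi(F)]+O(J^2m^5\Lambda^{-6}+m\zeta\Lambda).
\]
The error is at most $\Lambda^{-4}$. Lemmas~\ref{lem:digits} and~\ref{lem:brouwer} now give a zero of $\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial}}

Take the $G_j$ from Lemma~\ref{lem:moments}. In each block separately, $p$ is invariant under $u_j\mapsto iu_j$ and under $u_j\mapsto Ou_j$ for real orthogonal $O$. In particular $p$ is even. Averaging $h_I$, $|I|=2$, over these symmetries gives either $0$ or $(s_j-1)/\sqrt2$ for some $j$. Since $\Pr[\cE^c]\le e^{-\Omega(bR^2)}$, Cauchy--Schwarz shows that at any noise level,
\begin{equation}\label{eq:sigW}
\sig\le\max_j\sup_{|\phi|\le1}\big|\E'[W_j\phi(y)]\big|+e^{-\Omega(bR^2)} .
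\end{equation}
If $s_0\ge1/2$ and $B_1\le1/4$, then $|Z|\le1/2$ on $\cE$. Hence
\begin{equation}\label{eq:Zsmall}
{\Pr}'[|Z|>1/2]\le e^{-\Omega(b)} .
\end{equation}
As $B_0$ is independent of $Z$, we get $\sd(p)^2\ge\sd(B_0)^2\,\E(1+Z)^2\ge c/r^2$.

\paragraph{With noise}
The noise has standard deviation at least $\sigma'=c\sigma/r$, and any excess can be absorbed into $\phi$. The function $\widetilde\phi(x)=\E\,\phi(x+\sigma'\xi)$ is entire, and $|\widetilde\phi|\le\sqrt e$ on the strip $|\mathrm{Im}\,x|\le\sigma'$. This strip contains the Bernstein ellipse of $[0,2]$ with parameter $1+\sigma'$. Truncating the Chebyshev series thus approximates $\widetilde\phi$ on $[0,2]$ by a polynomial of degree $m$, with error at most
\[
4(1+\sigma')^{-m}/\sigma'\le e^{-rd^2}.
\]
After averaging over $B_0$, a polynomial of degree $m$ in $p$ becomes a polynomial of degree at most $m$ in $Z$. Lemma~\ref{lem:moments} therefore gives $|\E'[W_j\widetilde\phi(p)]|\le e^{-rd^2}$. Since $bR^2=\Omega(rd^2/\kappa^{12})$, the first bound follows from \eqref{eq:sigW}.

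\paragraph{Without noise}
Under $\Pr'$ we have $p>0$ almost surely. Let $\mu$ be the image of the signed measure $W_j\,d{\Pr}'$ under $\log p$. Its Fourier transform is
\[
\widehat\mu(t)=\E B_0^{it}\cdot\E'[W_j(1+Z)^{it}].
\]
By Cauchy's estimate, the Taylor coefficients of $(1+Z)^{it}$ have modulus at most $e^{2|t|}$. The Taylor polynomial of degree $m$ thus has error at most $e^{2|t|}2^{-m}$ when $|Z|\le1/2$, and at most $(m+2)e^{2|t|}$ in any case. Lemma~\ref{lem:moments} and \eqref{eq:Zsmall} give $|\widehat\mu(t)|\le e^{2|t|-\Omega(b)}$. This is $e^{-\Omega(b)}$ for $|t|\le cb$. For $|t|>cb$, equation \eqref{eq:beta} gives
\[
|\widehat\mu(t)|^2\le\prod_{l\le b_0}(1+t^2/l^2)^{-1}\le\frac{e^{-\Omega(b)}}{1+t^2}.
\]
By Plancherel's theorem, $\mu$ has a density of $L^2$ norm $e^{-\Omega(b)}$. So its total variation on $[-b,\log2]$ is $e^{-\Omega(b)}$. Its total variation below $-b$ is at most $m({\Pr}'[|Z|>1/2]+\Pr[B_0<2e^{-b}])=e^{-\Omega(b)}$. The second bound now follows from \eqref{eq:sigW}. \qed

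\section{Noiseless Hard Instances via a Chebyshev Fold}\label{sec:wrap}

\begin{theorem}\label{thm:wrap}
For every sufficiently large even integer $R$, there is a non-constant even polynomial $p$, of degree $O(R\log^{15}R)$ in $O(\log^2R)$ variables, with $\sig(p,0)\le e^{-cR^2}$.
\end{theorem}

The label will be the cosine of an angle that is almost uniform. We cancel the low Fourier modes of the signal exactly, and one Gaussian coordinate $z_0$ damps the high modes.

\subsection{The Construction}

The parameters in this section are
\[
m=R^2/2,\quad J=\lceil\log_2(2m+1)\rceil,\quad \Lambda=R^{C_1},\quad M=\lceil6\log_2\Lambda\rceil,\quad q=JM,\quad w=c\,q^{-5}.
\]
The exponents in all bounds $R^{O(1)}$ below are independent of $C_1$, once $R$ is large. The variables are $z_0,z_1,\dots,z_q$, and $\cE$ is the event that all of them lie in $[-R,R]$.

By \cite[Lemma 25]{GSLW19}, there is an odd polynomial $f$ of degree $O((R/w)\log R)$ such that $|f|\le1$ on $[-R,R]$ and $|f(x)-\mathrm{sign}(x)|\le R^{-3}$ for $w\le|x|\le R$. Let $\alpha_1,\dots,\alpha_q$ list each of the numbers $\pi2^{-j}$, $1\le j\le J$, exactly $M$ times. Define
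\[
F=\sum_{a=1}^q\alpha_af(z_a),\qquad G_\ell=\prod_{a=1}^q\big(\cos(\ell\alpha_a)-if(z_a)\sin(\ell\alpha_a)\big).
\]
Note that $G_0=1$.

\begin{lemma}\label{lem:ortho}
Let $|\ell|,|\ell'|\le m$, and let $H$ be a complex polynomial of degree at most $4$ with $\|H\|\le1$. Then
\[
\E[\mathbf 1_\cE HG_{\ell'}e^{i\ell F}]=\begin{cases}\E H+O(\sqrt{qw})&\text{if }\ell=\ell',\\ O(R^{O(1)}\Lambda^{-6})&\text{if }\ell\ne\ell'.\end{cases}
\]
\end{lemma}

\begin{proof}
The function $\mathbf 1_\cE G_{\ell'}e^{i\ell F}$ is a product of independent factors of modulus at most $1$, one for each variable. For $a\ge1$, the $a$-th factor is within $O(w)$ of $e^{i(\ell-\ell')\alpha_a\mathrm{sign}(z_a)}$ in $L^1$. If $\ell=\ell'$, the product is therefore within $O(\sqrt{qw})$ of $1$ in $L^2$.

Otherwise $\ell-\ell'$ is an odd multiple of $2^{j-1}$ for some $1\le j\le J$. The $M$ factors with $\alpha_a=\pi2^{-j}$ then have means of modulus $O(w)\le1/2$. A monomial of $H$ involves at most four of these variables, so it contributes $O(2^{-M})$ times its coefficient.
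\end{proof}

Let $\mathcal H$ be the real span of the polynomials $i^{|I|}h_I$ with $|I|\le2$. It consists of the complex quadratics with $H(-z)=\overline{H(z)}$ for real $z$. Given $H_1,\dots,H_m\in\mathcal H$ of norm at most $\Lambda^{-3}$, put
\[
X=F+\frac{z_0}R+S,\qquad S=\frac1{2i}\sum_{\ell=1}^m\big(H_\ell(z)G_\ell-H_\ell(-z)G_{-\ell}\big).
\]
This is a real odd polynomial of degree $O(Rq^6\log R)$. Let $\mathcal B$ be the region where $z_1,\dots,z_q\in[-R,R]$, $|\mathrm{Re}\,z_0|\le R$ and $0\le\mathrm{Im}\,z_0\le R/2$. On $\mathcal B$ we have $|S|,|\partial_{z_0}S|\le R^{O(1)}\Lambda^{-3}$, and hence $|X|\le4M$.

Let $D=20M$, and let $\mathsf s$ be a Taylor polynomial of the sine of degree $O(\log\Lambda)$. Define the odd function $\Theta(x)=D\arcsin\mathsf s(x/D)$. We choose the degree so that $|\Theta(x)-x|$ and $|\Theta'(x)-1|$ are at most $\Lambda^{-6}$ on the complex disc $|x|\le4M$. Finally set
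\[
p=T_D(\mathsf s(X/D)).
\]
This polynomial is even and non-constant, and its degree is $O(R\log^{15}R)$. Since $4$ divides $D$, we have $p=\cos\Theta(X)$ exactly on $\cE$.

\subsection{Proof of Theorem~\ref{thm:wrap}}

For $H\in\mathcal H$ let $\Psi_\ell(H)=\E[\mathbf 1_\cE He^{i\ell\Theta(X)}]$. This is real, by the symmetry $z\mapsto-z$. We take $\|H\|\le1$ throughout.

\paragraph{Low modes}
Let $1\le\ell\le m$ and $\tau=\ell/R\le R/2$. Write $\Theta(X)=F+z_0/R+E$, so that $E=S+O(\Lambda^{-6})$ on $\mathcal B$. A tilde will denote the substitution $z_0\mapsto z_0+i\tau$. This substitution preserves $\mathcal H$, and both it and its inverse have norm $R^{O(1)}$ there.

Move the integral over $z_0$ from $[-R,R]$ to $[-R,R]+i\tau$. At $z_0=x+i\tau$ we have $e^{i\tau z_0-z_0^2/2}=e^{-\tau^2/2}e^{-x^2/2}$. On the two vertical sides, $|e^{i\tau z_0-z_0^2/2}|\le e^{-R^2/2}$. Hence
\[
e^{\tau^2/2}\,\Psi_\ell(H)=\E\big[\mathbf 1_\cE\widetilde He^{i\ell F}e^{i\ell\widetilde E}\big]+O(e^{-R^2/4}).
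\]
Substitute $e^{i\ell\widetilde E}=1+i\ell\widetilde S+O(R^{O(1)}\Lambda^{-6})$. By Lemma~\ref{lem:ortho}, every term is negligible except the one containing $G_\ell$. So
\[
e^{\tau^2/2}\,\Psi_\ell(H)=\frac\ell2\,\E\big[\mathbf 1_\cE\widetilde H\widetilde H_\ell G_\ell e^{i\ell F}\big]+O(R^{O(1)}\Lambda^{-6}).
\]
The expectation on the right is a real bilinear form in $\widetilde H$ and $\widetilde H_\ell$. By Lemma~\ref{lem:ortho}, its matrix in the basis $i^{|I|}h_I$ is within $O(q^2\sqrt{qw})\le1/2$, in operator norm, of a diagonal matrix of signs. The main terms therefore define a linear map $\mathcal H^m\to(\mathcal H^*)^m$ whose inverse has norm $R^{O(1)}$. For large $C_1$, this norm is at most $\Lambda$ and the error is at most $\Lambda^{-4}$. By Lemma~\ref{lem:brouwer} we can choose the $H_\ell$ so that $\Psi_\ell=0$ for all $1\le\ell\le m$.

\paragraph{High modes}
Let $\ell>m$. On $\mathcal B$ the derivative of $\Theta(X)$ in $z_0$ is within $0.1/R$ of $1/R$. Hence $\mathrm{Im}\,\Theta(X)\ge0.9\,\mathrm{Im}\,z_0/R$. Move the integral to $\mathrm{Im}\,z_0=R/2$. The horizontal side contributes at most $R^{O(1)}e^{R^2/8-0.45\ell}\le R^{O(1)}e^{-\ell/5}$. The vertical sides contribute at most $R^{O(1)}e^{-3R^2/8}/\ell$. Thus $\sum_{\ell>m}\Psi_\ell(H)^2\le e^{-\Omega(R^2)}$.

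\paragraph{Conclusion}
Take $H=h_I$ with $|I|=2$. As $\E H=0$, we also have $|\Psi_0(H)|\le\Pr[\cE^c]^{1/2}\le e^{-\Omega(R^2)}$. The numbers $\Psi_\ell(H)$, $\ell\in\mathbb Z$, are the Fourier coefficients of the image of the real measure $\mathbf 1_\cE H\,d{\Pr}$ under $\Theta(X)\bmod2\pi$. By Parseval's identity, this image has total variation $e^{-\Omega(R^2)}$. On $\cE$ the label is a function of $\Theta(X)\bmod2\pi$, and $\cE^c$ contributes $e^{-\Omega(R^2)}$. So $|\E[H\phi(p)]|\le e^{-\Omega(R^2)}$ whenever $|\phi|\le1$. \qed

\section{Putting Everything Together}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Theorem~\ref{thm:radial}, and apply Theorem~\ref{thm:wrap} with $R=\Theta(d/\kappa^{15})$. We obtain even links of degree at most $d$ in at most $r$ variables. Their signals are at most $e^{-3L}$, where
\[
L=\Omega(rd^2/\kappa^{12})\ \text{ at noise level }\sigma,\qquad L=\Omega(r/\kappa^2)\ \text{ and }\ L=\Omega(d^2/\kappa^{30})\ \text{ at noise level }0 .
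\]
Since $\min(r,d)\ge\kappa^C$, each of these values satisfies $e^L\ge600r^4$. Lemma~\ref{lem:lowdeg} gives Part 1 from the first value, and Part 2 from the larger of the other two.
\end{proof}

\end{document}
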